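\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\newtheorem*{Question}{Question}

\newcommand{\cf}{\emph{cf.} }
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}

\title{Exact Mukai duality on adiabatic\\ coassociative and Cayley fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

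\begin{document}
\maketitle

\begin{abstract}
We prove that the fibrewise Nahm transform between an adiabatic K3 fibration and its Mukai dual is an equivalence of gauge theories, in both $G_2$ and $Spin(7)$ geometry, over an arbitrary base. Fourier inversion holds with no abelian twist and no irreducibility hypothesis, and in the $G_2$ case the Chern-Simons functionals agree. This strengthens the duality theorems of Yang Li and answers three questions he left open. For a general family of Ricci-flat K3 surfaces, we determine exactly which fibrewise instantons satisfy Fourier inversion.
\end{abstract}

\section{Introduction}

This paper concerns \textbf{duality} and \textbf{gauge theory} for the adiabatic K3 fibrations of Donaldson \cite{Donaldson}. These are the formal limits of coassociative fibrations of $G_2$ manifolds, and of Cayley fibrations of $Spin(7)$ manifolds, as the fibres shrink.

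Motivated by a proposal of Gukov, Yau and Zaslow \cite{GYZ}, Li \cite{Li} took an adiabatic coassociative fibration $M\to B$ over a contractible base, and replaced each fibre by a compact 4-dimensional moduli space of instantons. He proved that the resulting \textbf{Mukai dual fibration} $M^\vee\to B$ is again adiabatic, and that a fibrewise \textbf{Nahm transform} $\F\mapsto\hat\F$ preserves adiabatic $G_2$ instantons. Under irreducibility assumptions on $\F$, on $\hat\F$ and on the slices of the universal bundle, he showed that the inverse transform $\hat{\hat\F}$ recovers $\F$ up to an undetermined $u(1)$-valued 1-form on $B$ \cite[Theorems 1.4, 1.5, 1.7, 1.8]{Li}. In Sections 6.3 and 6.2 and in the introduction of that paper, he raised the following problems.

\begin{Question}
Does Fourier inversion hold canonically, without the twist? Does the Nahm transform preserve the Chern-Simons functional? Is there a parallel theory for $Spin(7)$?
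\end{Question}

We answer all three affirmatively. The natural setting is an arbitrary \textbf{K3 family} $\pi:M\to B$, meaning a fibre bundle of Ricci-flat K3 surfaces of volume one over any manifold. Such a family has a canonical horizontal distribution (\cf Section \ref{families}). Fix $r\geq2$ and $\tau\in H^2(M,\Z_r)$. As in \cite{Li}, we need the fibrewise dual to exist:
\begin{itemize}
\item[(C)] Each fibre $X=M_b$ carries a $PU(r)$ bundle with obstruction class $\tau|_X$ whose moduli space $Y=M_b^\vee$ of irreducible ASD connections is non-empty, compact and 4-dimensional.
\end{itemize}
There is then a class $\tau^\vee\in H^2(M^\vee,\Z_r)$, and a universal bundle $\E\to M\times_BM^\vee$ twisted by $\tau\tau^\vee$.

\begin{thm}\label{A}(\cf Chapter \ref{dual})
Assume (C). The gauge theoretic horizontal distribution on $M^\vee$ is its canonical distribution. The pair $(M^\vee,\tau^\vee)$ satisfies (C), and its Mukai dual is $(M,\tau)$, with the same universal connection. If $M$ is an adiabatic coassociative or Cayley fibration, then so is $M^\vee$.
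\end{thm}

A \textbf{fibrewise instanton} is a Hermitian bundle $\F\to M$, here twisted by $\tau$, with a connection whose curvature $F$ is ASD on each fibre. For the horizontal lift of $t\in T_bB$, put $\beta_t=\iota_tF|_X$, and let $\kappa_t$ be the harmonic part of $\beta_t$. We call $\F$ \textbf{Coulomb} if $d^*\beta_t=0$ for all $t$. We call it \textbf{admissible} if no restriction $\F|_X$ has a summand isomorphic to a slice $\E_y$, $y\in Y$. This is the condition for the relevant Dirac operators to be surjective, so that the transform is a bundle. Admissible bundles may be reducible. Our main result is

\begin{thm}\label{B}(\cf Chapter \ref{gauge})
Assume (C), and let $\F$ be an admissible fibrewise instanton. Then so is $\hat\F$, and there is a natural unitary isomorphism $u:\F\to\hat{\hat\F}$ which is parallel along the fibres.
\begin{enumerate}
\item (\textbf{Fourier inversion}) The map $u$ identifies the two connections over the total space $M$ if and only if $\F$ is Coulomb. In that case $\hat\F$ is also Coulomb.
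\item (\textbf{Plancherel formula}) For all $s,t\in T_bB$ and all quaternions $q$,
\[
\langle q\kappa_s,\kappa_t\rangle_{L^2(X)}=\langle q\hat\kappa_s,\hat\kappa_t\rangle_{L^2(Y)}.
\]
\end{enumerate}
\end{thm}

No adiabatic equation is assumed here. Special holonomy enters through one algebraic identity, which gives

\begin{thm}\label{Cthm}(\cf Section \ref{conclusion})
Let $M\to B$ be an adiabatic coassociative or Cayley fibration satisfying (C). The Nahm transform and the inverse Nahm transform are mutually inverse equivalences between the categories of admissible adiabatic instantons on $M$ and on $M^\vee$, with parallel bundle maps as morphisms. In the coassociative case, any path of admissible fibrewise instantons has the same Chern-Simons functional as its transform, over every compact domain in $B$.
\end{thm}

Allowing arbitrary bases also lets us replace (C) by a cohomological condition on a single fibre, and treat the period maps of Kovalev-Lefschetz fibrations.

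\begin{thm}\label{D}(\cf Section \ref{singular})
Let $M\to B$ be an adiabatic coassociative or Cayley fibration with $B$ connected. Suppose that on one fibre, $\tau$ is the reduction of a primitive class $c$ with $c^2\equiv0 \bmod 2r$, and there is no integral ASD class $\ell$ with $-2r^4\leq\ell^2<0$. Then (C) holds outside a closed set $B_{sing}$ of Hausdorff codimension at least two, and the period data of the dual extend across $B_{sing}$. If $M$ comes from a maximal section branched along a link, then the dual period data form a maximal section branched along the same link.
\end{thm}

On a \emph{single} K3 surface, the inversion theorem and the preservation of irreducibility are known, in varying generality, from work of Mukai \cite{Mukai}, Bartocci, Bruzzo and Hern\'andez Ruip\'erez \cite{BBH}, C\u ald\u araru \cite{Cal}, Huybrechts \cite{Huy} and Li \cite{LiK3}; see also \cite{BJ}. What is new here concerns the horizontal directions. Our method combines the double complex approach of Donaldson and Kronheimer \cite[Section 3.2]{DK} with the quaternionic Dolbeault complex \cite{Verbitsky}. We encode both transforms in one closed form on $X\times Y$, and differentiate its equation along the base. The relation between adiabatic instantons and Fueter sections is due to Haydys \cite{Haydys} and Li \cite{Li}; for torus fibrations see Kawai and Pacini \cite{KP}.

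\begin{rmk}
The duality proved here, like that of \cite{Li}, is a statement about the adiabatic limit. In Section \ref{finite} we show that the inversion formula fails for genuine $G_2$ instantons, for every positive fibre size. We do not treat gauge theory on the singular fibres themselves.
\end{rmk}

\section{Adiabatic structures}\label{adiabatic}

This Chapter separates the structures present on every K3 family from those which require special holonomy.

\subsection{Linear algebra and Hodge theory}

Let $X$ be a hyperk\"ahler K3 surface with K\"ahler forms $\omega_i$ and volume form $\vol=\frac12\omega_i^2$. The quaternions $\HH$ act on 1-forms by $I_0=1$ and $I_ia=-a\circ I_i$. The indices $i,j,k$ run over $1,2,3$, and $\nu$ over $0,\dots,3$. We write $d$ for the covariant exterior derivative on $X$, and $\Delta=d^*d$ on sections. Then
\begin{equation}\label{wedge}
a\wedge a'\wedge\omega_i=\langle I_ia,a'\rangle\vol,\qquad da\wedge\omega_i=(d^*I_ia)\vol .
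\end{equation}
For an instanton $V$, that is a Hermitian bundle with an ASD connection, this gives $d^*I_id=0$. Hence there is an orthogonal decomposition
\begin{equation}\label{hodge}
\Omega^1(V)=\mathcal H(V)\oplus\bigoplus_\nu I_\nu d\,\Omega^0(V),\qquad
\mathcal H(V)=\bigcap_\nu\ker d^*I_\nu .
\end{equation}
We call the elements of $\mathcal H(V)$ \textbf{harmonic}. A closed ASD form $\eta$ defines a skew operator $N$ on 1-forms, commuting with $\HH$, such that
\begin{equation}\label{N}
a\wedge a'\wedge\eta=\langle Na,a'\rangle\vol,\qquad da\wedge\eta=(d^*Na)\vol .
\end{equation}

We allow bundles to be \textbf{twisted} by a \v Cech 2-cocycle with values in the roots of unity. This means that the transition maps are unitary and parallel, and satisfy the cocycle condition up to these constants. Twists multiply under tensor product, and do not affect the curvature or any local formula.

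\subsection{K3 families}\label{families}

Let $M\to B$ be a K3 family. The self-dual harmonic forms on the fibres give a rank 3 bundle $\mathcal P\subset R^2\pi_*\R$, with the connection induced by orthogonal projection. When differentiating along $t\in T_bB$, we take the frame $\omega_i$ of $\mathcal P$ to be parallel at $b$. The following is a variant of a lemma in \cite[Section 2]{Donaldson}.

\begin{lem}\label{canonical}
There is a unique horizontal distribution $H$ such that $\Lie_t\omega$ is fibrewise harmonic, for all horizontal lifts $t$ and all local sections $\omega$ of $\mathcal P$.
\end{lem}

\begin{proof}
For any lift of $t$ we have $\Lie_t\omega_i=\eta_i+da_i$, with $\eta_i$ harmonic and ASD. Differentiating $\omega_i\wedge\omega_j=2\delta_{ij}\vol$ shows that the matrix $(d^*I_ja_i)$ is the sum of a scalar and a skew matrix. It thus consists of four functions of mean zero. Adding a vertical field $v$ to the lift adds $d^*I_jI_iv^\flat$ to this matrix. By (\ref{hodge}) and $b_1(X)=0$, exactly one $v$ makes it vanish. Then $da_i$ is exact and ASD, hence zero.
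\end{proof}

We call $H$ the \textbf{canonical distribution}. It is compatible with pullback of families. The forms $\eta_i=\eta_i(t)=\Lie_t\omega_i$ are ASD, so $H$ preserves $\vol$. Let $N_i$ be the operator attached to $\eta_i$ by (\ref{N}), and put $N_0=0$. On vertical 1-forms define
\begin{equation}\label{LC}
\nabla_t=\Lie_t-\tfrac12K,\qquad K=\sum_iI_iN_i .
\end{equation}
The operator $K$ is symmetric, and $I_jK+KI_j=-2N_j$. Therefore $\nabla_t$ preserves the three pairings $a\wedge a'\wedge\omega_j/\vol$, and with them the metric and the $I_j$. Being metric and differing from $\Lie_t$ by a symmetric operator, it is the adiabatic Levi-Civita connection of \cite[Section 3.1]{Li}.

\subsection{Coassociative and Cayley fibrations}

We recall the definitions from \cite[Sections 2 and 5.3]{Donaldson}. In both cases we have a K3 family, a Riemannian metric on $B$, and a horizontal distribution $H$ preserving $\vol$. We write $t_a$ for an orthonormal frame of $B$, with dual coframe $\theta_a$, and $d_H$ for the horizontal part of the exterior derivative.

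For an \textbf{adiabatic coassociative fibration}, $a$ runs over $1,2,3$, and $\mathcal P$ is identified with $T^*B$ by $\omega_i\leftrightarrow\theta_i$. The equations are
\[
d_H\underline\omega=0,\quad d_H\underline\Theta=0,\qquad\text{where}\quad
\underline\omega=\sum\omega_i\theta_i,\quad\underline\Theta=-\sum_{cyc}\omega_i\theta_j\theta_k .
\]
For an \textbf{adiabatic Cayley fibration}, $a$ runs over $0,\dots,3$, and $\mathcal P$ is identified with the self-dual forms on $B$ by $\omega_i\leftrightarrow\sigma_i=\theta_0\theta_i-\theta_j\theta_k$, the orientation being $-\theta_0\theta_1\theta_2\theta_3$. The equation is
\[
d_H\underline\Theta=0,\qquad\text{where}\quad\underline\Theta=\sum\omega_i\sigma_i .
\]
These conditions are the formal limit, as $\epsilon\to0$, of the closedness of the Cayley form $-\theta_0\theta_1\theta_2\theta_3+\epsilon\underline\Theta+\epsilon^2\vol$.

By the \textbf{period data} we mean the local system $R^2\pi_*\Z$, together with the $R^2\pi_*\R$-valued forms $[\underline\Theta]$ and (in the coassociative case) $[\underline\omega]$ on $B$.

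\begin{lem}\label{periods}
The adiabatic equations hold if and only if $H$ is the canonical distribution and the period forms are closed. They imply
\begin{equation}\label{integrability}
\sum_{a,i}\eta_i(t_a)\otimes I_aI_i=0 .
\end{equation}
\end{lem}

\begin{proof}
Assume the equations. As $H$ preserves $\vol$, in any frame we have $\Lie_t\omega_i=\sum_j\gamma_{ij}(t)\omega_j+\eta_i(t)$, with $\gamma$ skew and $\eta_i$ ASD. At each point of $M$, the self-dual part of the equations gives
\[
d\theta_j+\sum_i\gamma_{ij}\wedge\theta_i=0,\qquad\text{respectively}\qquad d\sigma_j+\sum_i\gamma_{ij}\wedge\sigma_i=0 .
\]
Each system determines $\gamma$. For the first, this is the uniqueness of the Levi-Civita connection. For the second, the difference of two solutions is a triple of covectors with $J_i\gamma_j=J_j\gamma_i$, where $J_i$ is the complex structure defined by $\sigma_i$. Then $J_i\gamma_i=-J_j\gamma_j$ for all $i\neq j$, so the triple vanishes.

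Thus $\gamma$ is constant on fibres, the $\eta_i$ are closed, and $H$ is canonical. For the canonical distribution, $d_H\underline\omega$ and $d_H\underline\Theta$ are fibrewise harmonic, so they vanish exactly when their classes do. This proves the equivalence.

The ASD part of the equations reads
\[
\sum_i\eta_i(t_i)=0,\qquad\eta_i(t_0)+\eta_k(t_j)-\eta_j(t_k)=0\quad(i,j,k\text{ cyclic}),
\]
with the $t_0$ term omitted in the coassociative case. These are the real and imaginary parts of (\ref{integrability}).
\end{proof}

\subsection{Adiabatic instantons}

Take a fibrewise instanton on any K3 family, and $t\in T_bB$. By (\ref{hodge}),
\begin{equation}\label{beta}
\beta_t=\iota_tF|_X=\kappa_t+\sum_\nu I_\nu d\xi_\nu ,
\end{equation}
where $\kappa_t$ is harmonic, and the $\xi_\nu=\xi_\nu(t)$ are skew-Hermitian and orthogonal to the parallel endomorphisms. The Coulomb condition is $\xi_0=0$. Differentiating $F\wedge\omega_i=0$ gives $d\beta_t\wedge\omega_i+F\wedge\eta_i=0$, that is
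\begin{equation}\label{xi}
(\Delta\xi_i)\vol=F\wedge\eta_i .
\end{equation}

On an adiabatic fibration, an \textbf{adiabatic instanton} is a fibrewise instanton with $\sum_aI_a\beta_{t_a}=0$. This is the formal limit of the $G_2$ or $Spin(7)$ instanton equation (\cf \cite{Li,Haydys}). By (\ref{xi}), $\xi_i$ is obtained from $\eta_i$ by a linear map independent of $i$. So (\ref{integrability}) gives
\begin{equation}\label{fueter}
\sum_aI_a\beta_{t_a}=\sum_aI_a\kappa_{t_a}+\sum_aI_ad\xi_0(t_a).
\end{equation}
The orthogonality in (\ref{hodge}) now yields a form of the instanton-Fueter correspondence which allows reducible connections.

\begin{lem}\label{instanton}
A fibrewise instanton is an adiabatic instanton if and only if it is Coulomb and $\sum_aI_a\kappa_{t_a}=0$. \qed
\end{lem}

\section{Variation of the Dirac operator}\label{dirac}

We write the Dirac operator as a pair of anticommuting differentials. In this form it makes sense on a product of K3 surfaces, and its horizontal variation is a commutator, up to the harmonic term in (\ref{beta}).

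\subsection{The quaternionic Dolbeault complex}\label{dolbeault}

The material of this Section is standard (\cf \cite{Verbitsky}). Let $S=\C^2$ be the irreducible $\HH$-module, with a special unitary basis $s_1,s_2$; the indices $m,n$ run over $1,2$. On a compact hyperk\"ahler manifold, $T^*\otimes\C=S\otimes\Sigma$, and the complexified metric is the product of parallel skew forms on $S$ and $\Sigma$. On a K3 surface $X$, the bundle $\Sigma_X$ is the negative spinor bundle, and we use the skew form to identify $\Lambda^2\Sigma_X=\C$.

Put $\mathcal A^p(V)=\Gamma(\Lambda^p\Sigma\otimes V)$. We write 1-forms as $a=\sum s_m\otimes a_m$, and in particular $d\phi=\sum s_m\otimes D_m\phi$. Covariant differentiation followed by wedge product extends $D_m$ to an odd derivation $\mathcal A^p\to\mathcal A^{p+1}$.

The operators $D_z=z_1D_1+z_2D_2$, for $z\neq0$, are the $\bar\partial$-operators of the complex structures in the twistor sphere. A connection is \textbf{triholomorphic} if its curvature is invariant under all $I_i$. This is equivalent to $D_z^2=0$ for all $z$, hence to $D_mD_n+D_nD_m=0$. We put $\square=D_1D_2$.

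Complex conjugation induces an antilinear map $\dagger:\mathcal A^p(V)\to\mathcal A^p(V^*)$ which exchanges $D_1$ and $D_2$ up to sign. On a K3 surface, $\psi'\wedge\psi^\dagger=\langle\psi',\psi\rangle$ for $\psi,\psi'\in\Sigma_X$. A scalar form $D_m\theta$ of top degree is a divergence, so it integrates to zero.

For an instanton $V$ on a K3 surface, $\square=-\frac12\Delta$ on $\mathcal A^0(V)$. In particular, holomorphic sections are parallel. Since $\HH\otimes\C=\End S$, the decomposition (\ref{hodge}) becomes the orthogonal sum
\begin{equation}\label{hodge2}
\mathcal A^1(V)=\K(V)\oplus\im D_1\oplus\im D_2,\qquad\mathcal H(V)=S\otimes\K(V).
\end{equation}
Here $\K(V)=\ker D_1\cap\ker D_2$ is the Dirac kernel. It represents $H^1(X,V)$ in each complex structure.

On a product $X\times Y$ of K3 surfaces, $\Sigma=\Sigma_X\oplus\Sigma_Y$ and $D_m=D_m^X+D_m^Y$. Sections of $\Lambda^p\Sigma_X\otimes\Lambda^q\Sigma_Y\otimes V$ are said to have \textbf{type} $(p,q)$.

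\subsection{The variation formula}

In a K3 family, $S$ becomes the spinor bundle of $\mathcal P\to B$, and we take $s_1,s_2$ parallel at $b$. Both $S$ and $\Sigma$ are twisted by a cocycle $w$ on $B$ representing $w_2(\mathcal P)$, which is trivial in the coassociative case. The connection (\ref{LC}) induces a connection on $\Sigma$. The $N_i$ act on $\Sigma$ as trace-free endomorphisms, and we extend them to $\Lambda^*\Sigma$ as derivations.

\begin{prop}\label{variation}
Let $V$ be a bundle with unitary connection over a K3 family. Suppose that $\iota_tF=k+\sum_\nu I_\nu d\xi_\nu$ on the fibre, where $k$ need not be harmonic. Put
\[
R_\nu=\xi_\nu+\tfrac12N_\nu,\qquad R_{mn}=\sum_\nu(I_\nu)_{mn}R_\nu,
\]
where $(I_\nu)_{mn}$ is the matrix of $I_\nu$ on $S$. Then on $\mathcal A^*(V)$,
\begin{equation}\label{var}
[\nabla_t,D_m]=k_m\wedge{}+\sum_n[D_n,R_{mn}].
\end{equation}
The same holds on the fibre product of two K3 families whose bundles $\mathcal P$ are identified with their connections, taking $N_\nu=N^X_\nu+N^Y_\nu$.
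\end{prop}

\begin{proof}
For a section $\phi$, equation (\ref{LC}) gives
\[
[\nabla_t,d]\phi=k\phi+\sum_\nu I_\nu\big(d(\xi_\nu\phi)-\xi_\nu d\phi-\tfrac12N_\nu d\phi\big)=k\phi+\sum_\nu I_\nu[d,R_\nu]\phi .
\]
This is (\ref{var}) in degree zero, and it also applies to $V^*$.

The difference $L$ of the two sides of (\ref{var}) is an odd derivation. So $L(\phi\psi)=\phi L\psi$ for $\phi\in\mathcal A^0(V^*)$ and $\psi\in\mathcal A^1(V)$. For scalar $\theta\in\mathcal A^1$ we have $\int_XL\theta=0$, because $\nabla_t$ commutes with integration and $N_\nu$ kills $\Lambda^2\Sigma_X$. Hence $\int_X\phi L\psi=0$ for all $\phi$, and $L\psi=0$. In degree two both sides vanish.

On a product, apply this to $D^X_m$ with coefficients in $\Lambda^*\Sigma_Y\otimes V$. The factor $\Sigma_Y$ contributes nothing to $\iota_tF|_X$, and $N^Y_\nu$ commutes with $D^X_n$. Add the corresponding formula for $D^Y_m$.
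\end{proof}

\section{The Mukai dual fibration}\label{dual}

We construct the universal connection over an arbitrary base, and show that it is symmetric between $M$ and $M^\vee$. We then examine where condition (C) can fail.

\subsection{The universal bundle}\label{universal}

Assume (C). We use the following results of Mukai \cite{Mukai}, in the form given in \cite[Sections 2.1, 2.2, 3.1]{LiK3}. The moduli space $Y$ is a K3 surface. Its tangent spaces consist of harmonic 1-forms with values in the adjoint bundle, and it is hyperk\"ahler with
\[
\omega_i^\vee(a,a')=\frac1{4\pi^2}\int_X\langle I_ia,a'\rangle\vol ,
\]
where $|\xi|^2=-\Tr\xi^2$ on $su(r)$. Slant product with a fixed multiple of $p_1$ of the universal adjoint bundle is an isometry $\tilde\mu:H^2(X,\Q)\to H^2(Y,\Q)$, with $\tilde\mu[\omega_i]=[\omega_i^\vee]$. In particular $Y$ has volume one.

Irreducible instantons on $X$ are unobstructed. So $M^\vee\to B$ is a submersion with compact connected fibres, and hence a K3 family. Irreducible $PU(r)$ connections on the simply connected manifold $X$ have no automorphisms. Therefore the local universal bundles glue to a $PU(r)$ bundle on $Z=M\times_BM^\vee$, and $\tilde\mu$ is a morphism of local systems.

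The obstruction class of this bundle agrees with $\tau$ on the fibres of $Z\to M^\vee$, which are simply connected. By the Serre spectral sequence it equals $\tau\tau^\vee$ for a unique $\tau^\vee\in H^2(M^\vee,\Z_r)$, where we write $\Z_r\subset U(1)$ multiplicatively. We fix cocycles for these classes, and a lift to a $\tau\tau^\vee$-twisted $SU(r)$ bundle $\E$.

The bundle $\E$ has a tautological connection along the fibres $X$ of the K3 family $Z\to M^\vee$. Changing the horizontal part of an extension changes $\beta_t$ by an arbitrary element of $\im d$. By irreducibility there is a unique Coulomb extension as an $SU(r)$ connection. This is the \textbf{universal connection}, and we denote its curvature by $\FF$.

For $v\in T_yY$, the form $a_v=\iota_v\FF|_X$ is the harmonic representative of $v$. Thus $t\mapsto\kappa_t$ is a projection of $TM^\vee$ onto the vertical tangent bundle. Its kernel is the \textbf{gauge theoretic distribution} $H^\vee$ of \cite[Section 4.2]{Li}.

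\subsection{The universal connection}

Part 1 of the next Proposition is well known (\cf \cite{BJ,LiK3}). The point of part 2 is that the same three potentials control the curvature along $X$ and along $Y$.

\begin{prop}\label{univ}
\begin{enumerate}
\item The universal connection is triholomorphic on $X\times Y$.
\item Lift $t\in T_bB$ to $Z$ using $H$ and $H^\vee$, and let $\xi_i^\E$ be given by (\ref{beta}) on each slice $X\times\{y\}$. Then
\begin{equation}\label{potential}
\iota_t\FF|_{X\times Y}=\sum_iI_i\,d_{X\times Y}\,\xi_i^\E .
\end{equation}
\item The distribution $H^\vee$ is canonical, and $\omega_i\mapsto\omega_i^\vee$ is parallel.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\{a,a'\}$ for the Lie bracket of adjoint-valued 1-forms, contracted with the metric. Let $t$ be a projectable vector field on $M^\vee$, and $v$ a vertical one commuting with it. The Bianchi identity gives, on $X$,
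\begin{equation}\label{bianchi}
\Lie_ta_v=\nabla_v\beta_t-d\,\FF(t,v).
\end{equation}
Differentiating $d^*\beta_t=0$ along $v$, and $d^*a_v=0$ along $t$, gives
\[
d^*\nabla_v\beta_t=\{a_v,\beta_t\},\qquad d^*\Lie_ta_v=\{\beta_t,a_v\}+d^*Ka_v .
\]
The last term comes from the variation of the metric. Therefore
\begin{equation}\label{Ftv}
\Delta\,\FF(t,v)=2\{a_v,\beta_t\}-d^*Ka_v .
\end{equation}

If $t$ is vertical, then $K=0$ and $\beta_t=a_t$. So (\ref{Ftv}) shows that $\FF|_Y$ is invariant under the $I_i$. The mixed part of $\FF$ is invariant because $a_{I_iv}=I_ia_v$, and $\FF|_X$ is ASD. This proves part 1.

Now let $t$ lie in $H^\vee$, so that $\beta_t=\sum I_id\xi_i$ with $\xi_i=\xi_i^\E$. This is the $X$ component of (\ref{potential}). Differentiate (\ref{xi}) along $v$ and use (\ref{N}):
\[
\Delta\nabla_v\xi_i=2\{a_v,d\xi_i\}+d^*N_ia_v .
\]
Replacing $v$ by $I_iv$ and summing over $i$, we get
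\[
\Delta\sum_i\nabla_{I_iv}\xi_i=-2\{a_v,\beta_t\}+d^*Ka_v .
\]
Since $\Delta$ is injective on trace-free endomorphisms, comparison with (\ref{Ftv}) gives $\FF(t,v)=-\sum\nabla_{I_iv}\xi_i$. This is the $Y$ component of (\ref{potential}).

Finally, by (\ref{bianchi}), $\Lie_ta_v$ has the same harmonic part as $\sum_jI_j[a_v,\xi_j]$. Using $I_iI_j+I_jI_i=-2\delta_{ij}$, we find
\[
\begin{split}
4\pi^2(\Lie_t\omega_i^\vee)(v,v')&=\langle N_ia_v,a_{v'}\rangle_{L^2}+\langle I_i\Lie_ta_v,a_{v'}\rangle_{L^2}+\langle I_ia_v,\Lie_ta_{v'}\rangle_{L^2}\\
&=\langle N_ia_v+2[\xi_i,a_v],a_{v'}\rangle_{L^2}.
\end{split}
\]
This 2-form on $Y$ is invariant under every $I_j$, hence ASD. It is also closed, which proves part 3.
\end{proof}

\subsection{The double dual}\label{double}

Choose an integral lift $c$ of $\tau|_X$ with $c^2>0$, and the complex structure whose K\"ahler class is proportional to the self-dual part of $c$. Then $c$ and $\tilde\mu(c)$ are rational $(1,1)$-classes of positive square. So $X$ and $Y$ are projective, $\tau|_X$ is trivial in the Brauer group, and $\E$ is a twisted holomorphic bundle on $X\times Y$.

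We use the following criterion \cite[Section 2]{Cal}. If such a bundle on a product of projective K3 surfaces has $\Hom(\E_y,\E_y)=\C$ for all $y$, and $\Ext^*(\E_y,\E_{y'})=0$ for $y\neq y'$, then
\[
\Phi'=Rp_{X*}(\E\otimes\,\cdot\,)
\]
is an equivalence of twisted derived categories. Its inverse is then its adjoint $\Phi[2]$, where $\Phi=Rp_{Y*}(\E^*\otimes\,\cdot\,)$. The hypotheses hold here. Indeed, holomorphic homomorphisms between instantons are parallel, $\Ext^2$ is dual to $\Hom$, and the Euler characteristic vanishes because $\dim_\C Y=2$.

\begin{proof}[Proof of Theorem \ref{A}]
The first assertion is Proposition \ref{univ}. The last follows from it and Lemma \ref{periods}, since $\tilde\mu$ takes closed period forms to closed period forms.

Since $\Phi(\mathcal O_x)=\E_x^*$, we have $\Ext^*(\E_x^*,\E_{x'}^*)=\Ext^*(\mathcal O_x,\mathcal O_{x'})$. So the instantons $\E_x$ on $Y$ are irreducible, pairwise non-isomorphic, and lie in a 4-dimensional moduli space. Any other point $E$ of this moduli space would have $\Ext^*(E,\E_x)=0$ for all $x$. Then $\Phi'(E^*)=0$, which is impossible. Thus $x\mapsto\E_x$ is a bijection onto the moduli space.

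For $e\in T_xX$, the form $\iota_e\FF|_Y$ solves the linearised ASD equation. It depends $\HH$-linearly on $e$, so it is harmonic. The moduli K\"ahler forms therefore pull back to $f\omega_i$ for some function $f$, which is constant because these forms are closed. Integrating the squared norm of the mixed part of $\FF$ over $X\times Y$ in the two possible orders gives $f\,\mathrm{Vol}(X)=\mathrm{Vol}(Y)$. Hence
\begin{equation}\label{metric}
\frac1{4\pi^2}\int_Y\big|\iota_e\FF|_Y\big|^2\vol=|e|^2,
\end{equation}
and the bijection is a hyperk\"ahler isometry. The harmonicity of $\iota_e\FF|_Y$, together with (\ref{potential}), shows that the universal connection is also Coulomb for the family $Z\to M$. It is therefore the universal connection of $(M^\vee,\tau^\vee)$.
\end{proof}

\subsection{Reducible connections and singular fibres}\label{singular}

Fix a primitive class $c$ in the K3 lattice with $c^2\equiv0\bmod2r$. Let $\mathcal U$ be the set of positive 3-planes which are not orthogonal to any integral class $\ell$ with $-2r^4\leq\ell^2<0$. Its complement is a locally finite union of submanifolds of codimension three, so $\mathcal U$ is connected. By the Torelli theorem and the surjectivity of the period map \cite[Chapter 12]{Besse}, its points correspond to marked Ricci-flat K3 surfaces of volume one, and locally these form smooth families.

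\begin{lem}\label{generic}
Condition (C) holds for the reduction of $c$ at every point of $\mathcal U$.
\end{lem}

\begin{proof}
The moduli space with instanton number $k$ has dimension $4rk-4(r^2-1)$, so we take $k=r$. Consider an Uhlenbeck limit of such instantons, for metrics converging in $\mathcal U$, and regard it as a twisted $SU(r)$ bundle. Suppose it has a summand $E_1$ of rank $0<r_1<r$. Then $c_1(E_1)\in-\frac{r_1}rc+H^2(X,\Z)$, so $\ell=rc_1(E_1)$ is a non-zero integral ASD class. The energy bound $\|F\|^2\leq8\pi^2r$ gives $-\ell^2\leq2r^3r_1\leq2r^4$, a contradiction.

So the limit is irreducible. There is no bubbling, since otherwise the limit would lie in a smooth moduli space of negative dimension. The moduli spaces therefore form a proper submersion, locally over $\mathcal U$. It remains to find one which is not empty.

Choose an integral class $c_0$ with $c\cdot c_0=1$. Adding to $c$ a large multiple of $r$ times a positive integral class orthogonal to $c$ and $c_0$, we may assume $c^2>0$, with $c$ still primitive. A K3 surface with Picard group $\Z c$ and K\"ahler class proportional to $c$ defines a point of $\mathcal U$. By \cite[Section 5]{Mukai}, every primitive isotropic algebraic Mukai vector of positive rank is represented by a semistable sheaf. Apply this to $(r,c,c^2/2r)$. The sheaf is slope stable, because $c$ generates the Picard group. It is locally free, since otherwise its double dual would be stable with Mukai square at most $-2r<-2$. The Hitchin-Kobayashi correspondence gives the required connection.
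\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Let $B_{sing}$ be the set of points whose period plane is not in $\mathcal U$. On the universal cover of $B$, it is a locally finite union of zero sets of the 2-forms $\ell\cdot[\underline\Theta]$. By hypothesis none of these forms vanishes identically. They are closed. They are also coclosed, being self-dual in the Cayley case, and Hodge dual to $\pm\ell\cdot[\underline\omega]$ in the coassociative case. By B\"ar's theorem \cite{Bar}, the zero set of a non-trivial solution of a Dirac equation on a connected manifold has Hausdorff codimension at least two. With Lemma \ref{generic}, this proves the first assertion.

Via $\tilde\mu$, the dual period data consist of the original real local system and period forms, with the new lattice $\Lambda^\vee=\tilde\mu^{-1}H^2(Y,\Z)$. This lattice is locally constant, and $B_{sing}$ does not disconnect any ball. So $\Lambda^\vee$ extends across $B_{sing}$.

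In Donaldson's definition of a branched maximal section \cite{Donaldson}, the lattice enters the local model only through one requirement: the monodromy about the link is the reflection in an integral class $\delta$ with $\delta^2=-2$. This reflection preserves the even unimodular lattice $\Lambda^\vee$. Let $\delta'$ generate $\Q\delta\cap\Lambda^\vee$. Reflecting a vector $x\in\Lambda^\vee$ with $x\cdot\delta'=1$ shows that $\delta'^2$ divides $2$. Hence $\delta'=\pm\delta$, and the requirement holds for $\Lambda^\vee$.
\end{proof}

\begin{rmk}
Over $B_{sing}$ and over the link, the dual period planes may be orthogonal to further $(-2)$-classes of $\Lambda^\vee$. Theorem \ref{D} does not exclude this.
\end{rmk}

\section{Duality for gauge theories}\label{gauge}

We assume (C) throughout. Sections \ref{nahm} and \ref{comparison} put the fibrewise theory in a form which is symmetric in $X$ and $Y$. Section \ref{horizontal} differentiates it along the base, and the main theorems follow from that computation.

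\subsection{The Nahm transform}\label{nahm}

Let $\F$ be an admissible $\tau$-twisted fibrewise instanton. Its \textbf{Nahm transform} is the bundle over $M^\vee$ with fibres
\[
\hat\F_y=\K(\E_y^*\otimes\F|_X),
\]
with the $L^2$ metric and the connection induced by orthogonal projection. It is twisted by $w/\tau^\vee$. A fibrewise instanton $\mathcal G$ on $M^\vee$ with this twist is admissible if no $\E_x\otimes\mathcal G|_Y$ has a non-zero parallel section. Its \textbf{inverse Nahm transform} has fibres $\K(\E_x\otimes\mathcal G|_Y)$, and is twisted by $\tau$.

\begin{rmk}
This contains the setting of \cite[Chapter 6]{Li}. There the universal bundle has determinant $L\otimes L'$, for line bundles $L\to M$ and $L'\to M^\vee$ carrying twisted adiabatic $G_2$ instantons in the sense of \cite{Li}. It equals $\E\otimes L^{1/r}\otimes L'^{1/r}$ in our notation. Tensoring with $L^{-1/r}$ turns the instantons considered there into adiabatic instantons in our sense, and the line bundles cancel in the double transform.
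\end{rmk}

Put $W=\Hom(\E\otimes\hat\F,\F)$ over $Z$. Evaluation of harmonic spinors is a tautological section $\psi$ of $\Sigma_X\otimes W$. Let $P_X$ and $P_Y$ be the orthogonal projections onto the Dirac kernels on the slices $X\times\{y\}$ and $\{x\}\times Y$. The definition of the connection on $\hat\F$ says that
\begin{equation}\label{defconn}
P_X\nabla\psi=0\quad\text{in all directions lifted from }M^\vee .
\end{equation}
Admissibility says that $\square^X$, and hence every $D_z^X$, is injective on $W$-valued forms of type $(0,q)$.

\begin{prop}\label{Psi}
The bundle $\hat\F$ is a fibrewise instanton. There is a unique section $\chi$ of $\Sigma_Y\otimes W$ such that $\Psi=\psi+\chi$ satisfies $D_1\Psi=D_2\Psi=0$ on each $X\times Y$.
\end{prop}

\begin{proof}
By (\ref{defconn}) and (\ref{hodge2}), we have $D_m^Y\psi=-\sum_nD_n^X\chi_{mn}$ for unique $\chi_{mn}$ of type $(0,1)$. Since $\E$ is triholomorphic, $D_z^X$ and $D_z^Y$ anticommute. Therefore
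\[
0=-D_z^XD_z^Y\psi=\square^X\big(z_1^2\chi_{12}+z_1z_2(\chi_{22}-\chi_{11})-z_2^2\chi_{21}\big).
\]
Hence $\chi_{mn}=\delta_{mn}\chi$, and $D_z\Psi=D_z^Y\chi$. Let $\hat F_z$ be the $(0,2)$-part of the curvature of $\hat\F|_Y$ in the complex structure given by $z$. The type $(1,2)$ component of $D_z^2\Psi=-\Psi\wedge\hat F_z$ is
\[
D_z^XD_z^Y\chi=-\psi\wedge\hat F_z .
\]
The projection $P_X$ kills the left side and fixes the right side, so both vanish. Thus $\hat F_z=0$ and $D_z^Y\chi=0$ for all $z$.
\end{proof}

\subsection{The comparison map}\label{comparison}

By Hodge theory, $\Phi(\F|_X)=\hat\F|_Y[-1]$ as a holomorphic object (\cf \cite[Section 3.2]{DK}). By Section \ref{double}, $\Phi'(\hat\F|_Y)=\F|_X[-1]$. Base change in top degree gives $H^2(Y,\E_x\otimes\hat\F)=0$ for all $x$. By Serre duality $\hat\F$ is admissible, and then $\hat{\hat\F}$ has the same rank as $\F$.

Since $\chi$ solves the Dirac equation along $Y$, we can define the \textbf{comparison map}
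\[
u:\F_x\to\K(\E_x\otimes\hat\F|_Y)=\hat{\hat\F}_x,\qquad u(f)=\chi^\dagger f .
\]
It is natural in $\F$. Its covariant derivative, in any direction tangent to $M$, is
\begin{equation}\label{du}
(\nabla u)f=(P_Y\nabla\chi)^\dagger f .
\end{equation}
The equations $D_m^X\chi=-D_m^Y\psi$ show that $u$ is parallel along $X$.

The next Lemma is a version of the Green's function argument in \cite{BvB,LiK3}. We give the proof because the Plancherel formula needs the exact constant.

\begin{lem}\label{unitary}
We have $\int_Y\chi\wedge\chi^\dagger=1_\F$. Hence $u$ is a unitary isomorphism.
\end{lem}

\begin{proof}
Let $G=\Delta^{-1}$ on sections of $V_y=\E_y^*\otimes\F|_X$. In this proof, $a_v=[\nabla_v,d]$ denotes the induced multiplication operator $\Omega^0(V_y)\to\Omega^1(V_y)$. For $s\in S$, consider the 1-forms $\psi_s=s\otimes\psi$ and $\chi_s=s\otimes\chi$.

The equations $D_m^Y\psi+D_m^X\chi=0$ say that $\nabla^Y\psi_s$ and $\nabla^X\chi_s$ differ by the interchange of the two factors $S$. This interchange is $\frac12(1-\sum I_i\otimes I_i)$, so
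\[
\nabla_v\psi_s=\tfrac12\sum_\nu I_\nu d\big(\chi_s(I_\nu v)\big).
\]
Applying $d^*$, and differentiating $d^*\psi_s=0$, we obtain $\chi_s(v)=-2Ga_v^*\psi_s$.

Let $v$ run over an orthonormal frame of $Y$ which is parallel at the given point. The Coulomb conditions along $X$ and along $Y$ give
\[
\nabla_v\Delta=2a_v^*d=2d^*a_v,\qquad\sum_v\nabla_v\nabla_v\Delta=2\sum_va_v^*a_v .
\]
The projection onto $\mathcal H(V_y)$ is $P=\sum_m\psi_{s_m}\psi_{s_m}^*=1-\sum_\nu I_\nu dGd^*I_\nu^{-1}$. Since $a_{I_\nu v}=I_\nu a_v$, we have $4\sum_va_v^*dGd^*a_v=\sum_va_v^*(1-P)a_v$. Therefore
\[
\nabla_Y^*\nabla_YG=2\sum_vGa_v^*(1-4dGd^*)a_vG=2\sum_vGa_v^*Pa_vG=\tfrac12\sum_{v,m}\chi_{s_m}(v)\chi_{s_m}(v)^* .
\]
In terms of kernels, $\nabla_Y^*\nabla_YG(x,x')=\chi(x)\chi(x')^*$, where the $\Sigma_Y$ and $\hat\F$ indices are contracted.

Let $x'=\exp_x(\rho e)$ with $|e|=1$. Identify $\F_{x'}$ with $\F_x$ by parallel transport along the geodesic, and let $\Pi:\E_{x'}^*\to\E_x^*$ be the parallel transport in $\E^*$. As $\rho\to0$, uniformly on $Y$,
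\[
G(x,x')=\frac{\Pi\otimes1_\F+o(1)}{4\pi^2\rho^2}.
\]
Also $(\nabla_Y\Pi)\Pi^{-1}=\pm\rho\,\iota_e\FF|_Y+O(\rho^2)$ in $C^1(Y)$, with $\FF$ acting on $\E^*$. As $\iota_e\FF|_Y$ is coclosed, $\nabla_Y^*\nabla_Y\Pi=O(\rho^2)$. Integrating by parts over $Y$,
\[
\begin{split}
\int_Y\Tr_\E\big(\chi(x)\chi(x')^*\Pi^*\big)&=\int_Y\Tr_\E\big(G(x,x')(\nabla_Y^*\nabla_Y\Pi)^*\big)\\
&=\frac{1_\F}{4\pi^2\rho^2}\int_Y|\nabla_Y\Pi|^2+o(1).
\end{split}
\]
By (\ref{metric}) this tends to $1_\F$. Thus $u$ is an isometric embedding between bundles of equal rank.
\end{proof}

For sections $\xi$ of $\End\F|_X$ and $\zeta$ of $\End\hat\F|_Y$, define the \textbf{Toeplitz operators} $T\xi$ on $\hat\F|_Y$ and $T'\zeta$ on $\F|_X$ by
\[
\psi\,(T\xi)=P_X(\xi\psi),\qquad(T'\zeta)\,\chi=P_Y(\chi\zeta).
\]
By Lemma \ref{unitary}, $T'$ is well defined, and $u$ identifies it with the analogue of $T$ for the inverse transform.

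\subsection{The horizontal variation}\label{horizontal}

Let $\mathcal R$ be the complex vector space of pairs $(k,\hat k)\in\K(\End\F|_X)\times\K(\End\hat\F|_Y)$ such that
\[
k\wedge\Psi+\Psi\wedge\hat k\in\im\square .
\]
Fix $t\in T_bB$, and let $\kappa_t$, $\xi_\nu$ be the data (\ref{beta}) for $\F$. Denote by $\hat\beta_t$, $\hat\kappa_t$ the corresponding forms for $\hat\F$. The following is the central computation of the paper.

\begin{prop}\label{key}
We have
\begin{enumerate}
\item $(\kappa_t,\hat\kappa_t)\in S\otimes\mathcal R$;
\item $d^*\hat\beta_t=\Delta\,T\xi_0$;
\item $P_Y\nabla_t\chi=-(\xi_0-T'T\xi_0)\chi$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\xi^\E_0=0$. Define skew-Hermitian endomorphisms $\zeta_\nu$ of $\hat\F|_Y$ by
\begin{equation}\label{zeta}
\psi\,\zeta_\nu=P_X\big(\xi_\nu\psi-\psi\,\xi_\nu^\E+\tfrac12N^X_\nu\psi\big),
\end{equation}
so that $\zeta_0=T\xi_0$. Put $k=\kappa_t$ and $\hat k=\hat\beta_t-\sum_\nu I_\nu d\zeta_\nu$. We do not yet know that $\hat k$ is harmonic.

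By Proposition \ref{univ}, we may apply Proposition \ref{variation} to $W$ over $Z\to B$. The operators are
\[
R_\nu\Psi=\xi_\nu\Psi-\Psi(\xi_\nu^\E+\zeta_\nu)+\tfrac12N_\nu\Psi .
\]
Differentiating $D_m\Psi=0$ along $t$ gives
\begin{equation}\label{rho}
\varrho_m:=k_m\wedge\Psi+\Psi\wedge\hat k_m=-\sum_nD_n\Gamma_{mn},\qquad\Gamma_{mn}=\delta_{mn}\nabla_t\Psi+R_{mn}\Psi .
\end{equation}
By (\ref{defconn}) and (\ref{zeta}), the projection $P_X$ kills the type $(1,0)$ part of each $\Gamma_{mn}$. So by (\ref{hodge2}),
\[
\Gamma_{mn}=D_1\phi_{mn}+D_2\phi'_{mn}+\gamma_{mn},\qquad\gamma_{mn}\text{ of type }(0,1),
\]
and $\square\Gamma_{mn}=\square\gamma_{mn}$.

On the other hand, (\ref{rho}) gives $\square\Gamma_{m1}=D_2\varrho_m$ and $\square\Gamma_{m2}=-D_1\varrho_m$. Since $k$ is harmonic and $\hat k$ is pulled back from $Y$,
\begin{equation}\label{Drho}
D_n\varrho_m=-\psi\wedge D^Y_n\hat k_m ,
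\end{equation}
which has type $(1,2)$. Hence the type $(2,1)$ component $\square^X\gamma_{mn}$ of $\square\gamma_{mn}$ vanishes. By admissibility $\gamma_{mn}=0$, that is
\begin{equation}\label{exact}
\Gamma_{mn}\in\im D_1+\im D_2\quad\text{on }X\times Y .
\end{equation}

It follows that $\varrho_m\in\im\square$. Then (\ref{Drho}) vanishes, so $\hat k$ is harmonic and equals $\hat\kappa_t$. This proves parts 1 and 2.

By (\ref{exact}), the projection $P_Y$ kills the type $(0,1)$ part of $\Gamma_{mn}$. The $I_i$ are trace-free on $S$, so $\Gamma_{11}+\Gamma_{22}=2(\nabla_t\Psi+R_0\Psi)$. Hence
\[
P_Y\big(\nabla_t\chi+\xi_0\chi-\chi\,T\xi_0\big)=0,
\]
which is part 3.
\end{proof}

\subsection{Fourier inversion and the Plancherel formula}\label{conclusion}

We need two integral identities on $X\times Y$.

\begin{lem}\label{plancherel}
For $(k,\hat k),(k',\hat k')\in\mathcal R$, we have $\int_X\Tr(k'\wedge k)=\int_Y\Tr(\hat k'\wedge\hat k)$.
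\end{lem}

\begin{proof}
All the forms involved are $D_1$-closed. Modulo $\im D_1$,
\[
k'\wedge k\wedge\Psi\equiv-k'\wedge\Psi\wedge\hat k\equiv\Psi\wedge\hat k'\wedge\hat k .
\]
Wedge with the $D_1$-closed form $\Psi^\dagger$, take the trace and integrate. Keeping the terms of type $(2,2)$, we get
\[
\int_{X\times Y}\Tr(k'\wedge k\wedge\chi\wedge\chi^\dagger)=\int_{X\times Y}\Tr(\psi\wedge\hat k'\wedge\hat k\wedge\psi^\dagger).
\]
On the left, integrate over $Y$ using Lemma \ref{unitary}. On the right, integrate over $X$ using the definition of the metric on $\hat\F$.
\end{proof}

\begin{lem}\label{fixed}
Let $\xi$ be a section of $\End\F|_X$. If $\xi-T'T\xi$ is parallel, then $\xi$ is parallel.
\end{lem}

\begin{proof}
Put $\zeta=T\xi$ and $C=\xi-T'\zeta$. Let $\Gamma=\xi\Psi-\Psi\zeta$, with components $\Gamma_X$ and $\Gamma_Y$. Then $P_X\Gamma_X=0$, $P_Y\Gamma_Y=C\chi$, and
\[
\square\Gamma=(\square^X\xi)\wedge\chi-\psi\wedge\square^Y\zeta .
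\]
Now $P_Y$ fixes $(\Delta\xi)\chi$, and $P_X$ fixes $\psi\Delta\zeta$. By Lemma \ref{unitary},
\[
-2\int\Tr(\square\Gamma\wedge\Gamma^\dagger)=\langle(\Delta\xi)\chi,\Gamma_Y\rangle_{L^2}-\langle\psi\Delta\zeta,\Gamma_X\rangle_{L^2}=\langle\Delta\xi,C\rangle_{L^2(X)}=0 .
\]
As before, write $\Gamma=D_1\phi+D_2\phi'+\gamma$ with $\gamma$ of type $(0,1)$. Integration by parts shows that the same quantity equals
\[
-2\int\Tr(\square^X\gamma\wedge\gamma^\dagger)=\|\nabla^X\gamma\|^2_{L^2}.
\]
By admissibility $\gamma=0$. Hence $\square\Gamma=0$, so $(\Delta\xi)\chi=0$. Lemma \ref{unitary} gives $\Delta\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The fibrewise assertions were proved in Sections \ref{nahm} and \ref{comparison}. By (\ref{du}) and part 3 of Proposition \ref{key}, $\nabla_tu$ vanishes along $X$ if and only if $\xi_0=T'T\xi_0$. By Lemma \ref{fixed} and our normalisation of $\xi_0$, this holds if and only if $\xi_0=0$. In that case $d^*\hat\beta_t=0$, by part 2 of the Proposition. This proves the inversion statement.

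The space $S\otimes\mathcal R$ is an $\HH$-module, so it contains both $(q\kappa_s,q\hat\kappa_s)$ and $(\kappa_t,\hat\kappa_t)$. The complexified $L^2$ metric on 1-forms is the product of the skew form on $S$ with the form $-\int\Tr(k'\wedge k)$. Lemma \ref{plancherel} therefore gives the Plancherel formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cthm}]
Let $\F$ be an admissible adiabatic instanton. It is Coulomb by Lemma \ref{instanton}. So $\hat\F$ is Coulomb and $u$ is parallel. The Plancherel formula gives
\[
\Big\|\sum_aI_a\hat\kappa_{t_a}\Big\|=\Big\|\sum_aI_a\kappa_{t_a}\Big\|=0,
\]
so $\hat\F$ is an adiabatic instanton. By Theorem \ref{A}, we may exchange the roles of $M$ and $M^\vee$, after dualising the bundles. The twist $w$ plays no part in this, since all the arguments are local over $B$. This proves the equivalence of categories.

In the coassociative case, the Chern-Simons functional \cite[Section 2.4]{Li} of a path of connections $\alpha_s$, over a compact domain $B'\subset B$, is
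\[
CS=-\frac1{4\pi^2}\int_0^1ds\int_{\pi^{-1}(B')}\Tr(F\wedge\partial_s\alpha)\wedge\underline\Theta .
\]
Regard the path as one fibrewise instanton over the base $B\times[0,1]$. Its transform, in temporal gauge, is the transformed path. Since $F$ is ASD on the fibres, the fibre integral of the integrand is, up to a universal sign,
\[
\Big\langle\beta_{\partial_s},\sum_iI_i\beta_{t_i}\Big\rangle_{L^2}\theta_1\theta_2\theta_3 .
\]
The fibre metrics do not depend on $s$, so (\ref{xi}) gives $\beta_{\partial_s}=\kappa_{\partial_s}+d\xi_0(\partial_s)$. By (\ref{fueter}) and (\ref{hodge}), the pairing equals $\langle\kappa_{\partial_s},\sum I_i\kappa_{t_i}\rangle$. The same computation applies on $M^\vee$, and the Plancherel formula shows that the two densities agree at every point of $B\times[0,1]$.
\end{proof}

\subsection{Beyond the adiabatic limit}\label{finite}

Let $X$ satisfy (C), and let $\F\neq0$ be an admissible instanton on $X$. On $X\times\R^3$, with coordinates $t_i$, the form $\phi_\epsilon=\epsilon\sum\omega_idt_i-dt_1dt_2dt_3$ is a torsion-free $G_2$ structure. The definition of both transforms by Dirac kernels makes sense on any fibre where a connection is close to that of $\F$. So one can ask whether inversion holds for genuine $G_2$ instantons.

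\begin{prop}
For every $\epsilon>0$ there is a family $\alpha_s$ of $\tau$-twisted $G_2$ instantons for $\phi_\epsilon$, with $\alpha_0$ pulled back from $\F$, such that for all small $s\neq0$ the double transform of $\alpha_s$ is not gauge equivalent to $\alpha_s$ on the fibre over the origin.
\end{prop}

\begin{proof}
View $X\times\R^3$ as the product of the $t_1$-axis with the Calabi-Yau 3-fold $(X,I_1)\times\C$. Take a real function $f\neq0$ on $X$ with $\Delta f=\lambda f$, $\lambda>0$. Then $\varphi=f\cosh(\sqrt{\lambda/\epsilon}\,t_2)$ is harmonic on the 3-fold. Multiply the Hermitian metric of $\F$ by $e^{s\varphi}$. The Chern connection $\alpha_s$ is Hermitian Yang-Mills of slope zero, so it is a $G_2$ instanton.

On the fibre over the origin, both transforms are holomorphic direct images, with the Chern connections of their $L^2$ metrics. Harmonic representatives minimise the $L^2$ norm. So the first variation of the metric is $Tf$ on $\hat\F$, and $T'Tf$ on $\hat{\hat\F}\simeq\F$. Up to a common constant, the fibrewise mean curvatures of $\alpha_s$ and of its double transform are therefore
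\[
s\Delta f\cdot1_\F\qquad\text{and}\qquad s\Delta(T'Tf)+O(s^2).
\]
The first is central, hence gauge invariant. If the connections were gauge equivalent for a sequence of non-zero $s\to0$, then $f-T'Tf$ would be parallel. By Lemma \ref{fixed}, $f$ would be constant, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bar} C. B\"ar, On nodal sets for Dirac and Laplace operators, Comm. Math. Phys. 188 (1997), 709--721.

\bibitem{BBH} C. Bartocci, U. Bruzzo, D. Hern\'andez Ruip\'erez, A Fourier-Mukai transform for stable bundles on K3 surfaces, J. Reine Angew. Math. 486 (1997), 1--16.

\bibitem{BJ} C. Bartocci, M. Jardim, Hyperk\"ahler Nahm transforms, arXiv:math/0312045.

\bibitem{Besse} A. Besse, Einstein manifolds, Springer, 1987.

\bibitem{BvB} P. Braam, P. van Baal, Nahm's transformation for instantons, Comm. Math. Phys. 122 (1989), 267--280.

\bibitem{Cal} A. C\u ald\u araru, Non-fine moduli spaces of sheaves on K3 surfaces, Int. Math. Res. Not. (2002), 1027--1056; arXiv:math/0108180.

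\bibitem{Donaldson} S. Donaldson, Adiabatic limits of co-associative Kovalev-Lefschetz fibrations, arXiv:1603.08391.

\bibitem{DK} S. Donaldson, P. Kronheimer, The geometry of four-manifolds, Oxford University Press, 1990.

\bibitem{GYZ} S. Gukov, S.-T. Yau, E. Zaslow, Duality and fibrations on $G_2$ manifolds, arXiv:hep-th/0203217.

\bibitem{Haydys} A. Haydys, Gauge theory, calibrated geometry and harmonic spinors, arXiv:0902.3738.

\bibitem{Huy} D. Huybrechts, Derived and abelian equivalence of K3 surfaces, J. Algebraic Geom. 17 (2008), 375--400.

\bibitem{KP} K. Kawai, T. Pacini, Anisotropic calibrations, Fueter maps and mirror symmetry, arXiv:2605.21161.

\bibitem{Li} Y. Li, Mukai duality on adiabatic coassociative fibrations, arXiv:1908.08268.

\bibitem{LiK3} Y. Li, Mukai duality on K3 surfaces from the differential geometric perspective, arXiv:1908.05017.

\bibitem{Mukai} S. Mukai, On the moduli space of bundles on K3 surfaces I, in: Vector bundles on algebraic varieties (Bombay, 1984), Oxford University Press, 1987, 341--413.

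\bibitem{Verbitsky} M. Verbitsky, Quaternionic Dolbeault complex and vanishing theorems on hyperk\"ahler manifolds, arXiv:math/0604303.

\end{thebibliography}

\end{document}
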